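\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VB}{$\mathcal{VB}$}
\newcommand{\D}{\mathcal{D}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ta}{\mathbf{t}}
\newcommand{\tso}{\tilde{\mathbf{s}}}
\newcommand{\tta}{\tilde{\mathbf{t}}}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The integrability criterion for $\mathcal{VB}$-algebroids]
{A direct proof of the integrability criterion for $\mathcal{VB}$-algebroids}
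\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Cabrera, Brahic and Ortiz, a \VB-algebroid comes from a
\VB-groupoid exactly when its base algebroid is integrable and the spherical
periods of its curvature form are zero. Earlier proofs deduce this from the
Crainic--Fernandes theory of monodromy groups. We give a short proof that does
not use this theory. The \VB-groupoid is built by hand, as a vector bundle over
an integration of the base whose transition functions are surface integrals of
the curvature form. Both implications rest on one lemma about linear ordinary
differential equations.
\end{abstract}

\maketitle

\section{Introduction}

Passing from a Lie algebroid to a Lie groupoid is a basic step in Poisson and
Dirac geometry, and it cannot always be done. Crainic and Fernandes \cite{CF03}
settled the question in general. They realized a candidate groupoid as the leaf
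space of a foliated Banach manifold of paths, and showed that its smoothness is
governed by certain monodromy groups. For special classes of Lie algebroids one
may hope to manage with much less, as Meinrenken \cite{Mein} did for transitive
ones.

The class treated here is that of \emph{\VB-algebroids}. These, and the
corresponding \emph{\VB-groupoids}, are vector bundles over Lie algebroids and
Lie groupoids:
\[
\xymatrix{D\ar[d]\ar[r]^{p}&A\ar[d]\\ E\ar[r]&M}
\hskip2cm
\xymatrix{H\ar@<.5ex>[d]\ar@<-.5ex>[d]\ar[r]^{q}&G\ar@<.5ex>[d]\ar@<-.5ex>[d]\\
E\ar[r]&M}
\]
Tangent and cotangent bundles are the standard examples (see \cite{Mac}).
Gracia-Saz and Mehta \cite{GM08} showed that, once a splitting is chosen, a
\VB-algebroid amounts to a $2$-term representation up to homotopy of $A$. This
consists of a bundle map $\partial:C\to E$, two $A$-connections, and a $2$-form
$\omega$ on $A$ with values in $\Hom(E,C)$.

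Cabrera, Brahic and Ortiz \cite[\S3.4]{CBO} proved that a \VB-algebroid is
integrable if and only if $A$ is integrable and the periods of $\omega$ along
all $A$-spheres vanish. Their argument has four stages. A theorem of Bursztyn,
Cabrera and del Hoyo \cite{BCdH} reduces the problem to the Lie algebroid
$D\to E$. The criterion of \cite{CF03} reduces it further to a statement about
monodromy. Over each leaf of $A$, the classification in \cite{GM08} decomposes
$D$ into summands of type $0$ and type $1$. Finally, the monodromy of the type
$0$ summand is computed and compared with the periods. Brahic and Ortiz
\cite{BO} later gave a second proof, in which the last two stages are replaced
by the homotopy exact sequence of the fibration $D\to A$. It still goes through
the first two.

Our purpose is to prove the same statement, Theorem \ref{thm:main} below, with
none of these four stages. Suppose that the periods vanish, and let $G$ be the
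source simply connected integration of $A$. The fibre of $H$ over an arrow
$g:x\to y$ will be $E_x\oplus C_y$, the identification depending on a path from
$1_x$ to $g$. A change of path acts by $(e,c)\mapsto(e,c+Fe)$, where $F$ is the
integral of $\omega$ over a homotopy, and the hypothesis says precisely that $F$
is independent of the homotopy. So $H$ is a vector bundle over $G$, and its
smooth and linear structures appear together. Lemma \ref{lem:key}, on linear
differential equations, then gives the Maurer--Cartan form of $H$, and it also
gives the converse implication. The only facts we quote are Lie's first theorem,
Lie's second theorem for a square, and the expression of a \VB-algebroid in a
splitting.

Several ingredients have precedents. As an abstract groupoid, $H$ is in
substance the description of the Weinstein groupoid of $D$ given in \cite{BO},
and we claim no novelty for it. Integrating a cocycle on an algebroid that is
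already integrable is the method of Cartan and van Est, carried over to abelian
extensions of Lie algebroids in \cite{Cr03}. Taking paths modulo surface
integrals is a familiar construction of prequantum bundles (see \cite{Cr04}).
Lemma \ref{lem:key} is an elementary form of the homotopy lifting and homotopy
invariance properties found in \cite{BZ,AS,BF}. What is new here is that the
smooth structure of $H$, its Lie algebroid and the necessity of the condition
are all obtained directly.

Section \ref{sec:back} fixes notation and defines the periods. Section
\ref{sec:int} contains the whole proof. Section \ref{sec:ruth} records the
consequence for representations up to homotopy.

\section{Background material}\label{sec:back}

\subsection{Lie groupoids}
As usual, the arrow manifold of a Lie groupoid $G\rightrightarrows M$ need not
be Hausdorff, while $M$ and the source fibres are Hausdorff and paracompact. We
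write $\so,\ta$ for source and target, and $I=[0,1]$. Parameter manifolds $N$
may have corners.

The Lie algebroid $\Lie(G)=\ker T\so|_M$ carries the bracket of right-invariant
vector fields. Right translation to the units defines the \textbf{Maurer--Cartan
form} $\mu:\ker T\so\to\Lie(G)$. For a smooth map $\varphi:N\to\so^{-1}(x)$ we put
\[
\delta\varphi:=\mu\circ T\varphi:TN\longrightarrow\Lie(G).
\]
This is a Lie algebroid morphism, and it does not change when $\varphi$ is
translated on the right. We need Lie's first theorem and a special case of the
second (see \cite{MM}).
\begin{enumerate}
\item[(L1)] An integrable Lie algebroid has an integration whose source fibres
are connected and simply connected.
\item[(L2)] Every morphism $TI^2\to\Lie(G)$ equals $\delta\varphi$ for some
$x\in M$ and some $\varphi:I^2\to\so^{-1}(x)$ with $\varphi(0,0)=1_x$.
\end{enumerate}

\subsection{\VB-groupoids, \VB-algebroids and connection data}
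We use the definitions adopted in \cite{CBO}. A \textbf{\VB-groupoid}
$(H,G,E,M)$, or a \textbf{\VB-algebroid} $(D,A,E,M)$, is a square as in the
introduction. Its columns are Lie groupoids, respectively Lie algebroids, its
rows are vector bundles, and the scalar multiplications $m_\lambda$
($\lambda\in\R$) of the rows are morphisms of the left column. Isomorphisms are
isomorphisms of the left column that commute with all $m_\lambda$. A
\VB-algebroid is \textbf{integrable} if it is isomorphic to
$(\Lie(H),\Lie(G),E,M)$ for a \VB-groupoid $(H,G,E,M)$.

Every \VB-algebroid admits a \textbf{splitting} \cite{GM08}, that is, an
identification of double vector bundles
\[
D\simeq A\times_ME\times_MC,\qquad m_\lambda(a,e,c)=(a,\lambda e,\lambda c),
\]
where $C\to M$ is the core. Sections $\alpha$ of $A$ and $c$ of $C$ then give
sections $\alpha^l(e)=(\alpha,e,0)$ and $\hat c(e)=(0,e,c)$ of $D\to E$. By
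\cite{GM08}, with the signs of \cite{CBO}, there are a bundle map
$\partial:C\to E$, $A$-connections $\nabla^E,\nabla^C$ and a form
$\omega\in\Omega^2(A;\Hom(E,C))$ such that
\begin{equation}\label{eq:brackets}
[\alpha^l,\beta^l](e)=([\alpha,\beta],e,\omega(\alpha,\beta)e),\qquad
[\alpha^l,\hat c]=\widehat{\nabla^C_\alpha c},\qquad [\hat c,\hat c']=0 .
\end{equation}
The anchor sends $\alpha^l$ to the vector field on $E$ whose flow is
$\nabla^E$-parallel transport along $\alpha$, and $\hat c$ to the vertical lift
of $\partial c$. The Lie algebroid axioms become
\begin{equation}\label{eq:relations}
\partial\nabla^C=\nabla^E\partial,\qquad R_{\nabla^E}=-\partial\omega,\qquad
R_{\nabla^C}=-\omega\partial,\qquad d_\nabla\omega=0,
\end{equation}
where $R$ is the curvature and $d_\nabla$ the covariant exterior derivative. We
call $(\nabla^E,\nabla^C,\omega)$ the \textbf{connection data} of the splitting.
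No assumption is made on the rank of $\partial$.

\subsection{Periods}
Along a morphism $f:TN\to A$ we can pull back $E$, $C$, $\partial$, the
connections and $\omega$, and we keep the same names for the results. They are
ordinary connections and forms on $N$, and they still satisfy
\eqref{eq:relations}. For a morphism defined on $T(I\times N)$, we write
$\hol^E_{t',t}$ and $\hol^C_{t',t}$ for parallel transport from $t$ to $t'$ along
the segments $I\times\{n\}$.

An \textbf{$A$-homotopy} is a morphism $\sigma=a\,dt+b\,ds:TI^2\to A$ with $b=0$
for $t=0,1$. Its base map sends these two sides to points $x$ and $y$, and we set
\begin{equation}\label{eq:F}
F_\sigma:=\int_0^1\!\!\int_0^1\hol^C_{1,t}\circ\,\omega(a,b)\circ\hol^E_{t,0}
\,dt\,ds\ \in\Hom(E_x,C_y).
\end{equation}
If also $a=0$ for $s=0,1$, then $\sigma$ is an \textbf{$A$-sphere}, and
$\int^\nabla_\sigma\omega:=F_\sigma$ is the \textbf{period} of $\omega$ along
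$\sigma$. Spheres modulo morphisms $T(I^2\times I)\to A$ that vanish on
$T(\partial I^2\times I)$ form $\pi_2(A)$.

\section{Integrability of \VB-algebroids}\label{sec:int}

Throughout this section $(D,A,E,M)$ is a \VB-algebroid with a fixed, arbitrary
splitting.

\subsection{Lifting morphisms}
Let $f:TN\to A$ be a morphism. A bundle map $TN\to D$ lying over $f$ has the form
$(f,\epsilon,\theta)$, with $\epsilon\in\Omega^0(N;E)$ and
$\theta\in\Omega^1(N;C)$. It is a Lie algebroid morphism exactly when
\begin{equation}\label{eq:lift}
d_\nabla\epsilon=\partial\theta,\qquad d_\nabla\theta=-\omega\epsilon .
\end{equation}
Indeed, the first equation says that anchors are preserved. Write the map
locally as $\sum\phi^i\otimes v_i$, in a frame $v_i$ made of sections $\alpha^l$
and $\hat c$. The remaining condition is
$\sum d\phi^i\otimes v_i+\frac12\sum\phi^i\wedge\phi^j\otimes[v_i,v_j]=0$. By
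\eqref{eq:brackets}, its $A$-component is the same condition for $f$, and its
$C$-component is the second equation.

\begin{definition}
A \textbf{lift} of $f$ is a solution $z=(\epsilon,\theta)$ of \eqref{eq:lift}. A
lift over $I\times N$ is \textbf{horizontal} if $\theta(\partial_t)=0$, where $t$
is the coordinate on $I$.
\end{definition}

The lifts of $f$ form a vector space, and lifts pull back along smooth maps. By
\eqref{eq:relations}, every $c\in\Omega^0(N;C)$ gives a lift
\[
\D c:=(\partial c,d_\nabla c).
\]

\begin{lemma}\label{lem:key}
Let $f:T(I\times N)\to A$ be a morphism. Every lift over $\{0\}\times N$ extends
uniquely to a horizontal lift over $I\times N$. The extension is the solution of
\begin{equation}\label{eq:ode}
\nabla_t\epsilon=0,\qquad\nabla_t\theta=-(\iota_t\omega)\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Here $\iota_t$ is contraction with $\partial_t$. A form $\eta$ with
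$\iota_t\eta=0$ is regarded as a $t$-dependent form on $N$, and then
$\iota_td_\nabla\eta=\nabla_t\eta$. Given $(\epsilon,\theta)$ with
$\iota_t\theta=0$, put
\[
\kappa=d_\nabla\epsilon-\partial\theta,\qquad\nu=d_\nabla\theta+\omega\epsilon .
\]
The equations $\iota_t\kappa=0$ and $\iota_t\nu=0$ are exactly \eqref{eq:ode},
which proves uniqueness. For existence, solve the linear system \eqref{eq:ode}
with the given initial value. By \eqref{eq:relations},
$d_\nabla\kappa=-\partial\nu$ and $d_\nabla\nu=\omega\wedge\kappa$. Contracting
with $\partial_t$ gives
\[
\nabla_t\kappa=0,\qquad\nabla_t\nu=\iota_t\omega\wedge\kappa .
\]
Since $\kappa$ and $\nu$ vanish at $t=0$, they vanish everywhere.
\end{proof}

Suppose that $f$ maps $T(\{0\}\times N)$ to $0\in A_x$. For $e\in E_x$, the
constant pair $(e,0)$ is then a lift over $\{0\}\times N$. Its horizontal
extension restricts at $t=1$ to the lift
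\begin{equation}\label{eq:z}
z_f(e):=\Bigl(\hol^E_{1,0}e,\ -\int_0^1\hol^C_{1,t}\,(\iota_t\omega)\,
\hol^E_{t,0}e\;dt\Bigr)
\end{equation}
over $N$. For an $A$-homotopy $\sigma$ we have $N=I$, and the second component of
$z_\sigma(e)$ has integral $-F_\sigma(e)$.

\begin{remark}\label{rmk:pi2}
Periods are well defined on $\pi_2(A)$. If $f$ is a homotopy between two
spheres, the second component of $z_f(e)$ is a $1$-form on a square. It is closed
by \eqref{eq:lift}, and it restricts to zero on the sides $s=0,1$. By Stokes'
theorem its integrals over the other two sides agree.
\end{remark}

\subsection{Necessity of the condition}

\begin{proposition}\label{prop:nec}
If $(D,A,E,M)$ is integrable, then $A$ is integrable and all periods of $\omega$
vanish.
\end{proposition}

\begin{proof}
Let $(H,G,E,M)$ be an integration, with source map $\tso$. Then $A=\Lie(G)$ and
$p=\Lie(q)$. Let $\sigma$ be an $A$-sphere based at $x$, and let $e\in E_x$. By
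(L2), $\sigma=\delta\varphi$ with $\varphi:I^2\to\so^{-1}(x)$ and
$\varphi(\partial I^2)=1_x$.

The map $\tso$ is a vector bundle morphism and a submersion, so it is onto on
each fibre. Hence $\tso^{-1}(e)\to\so^{-1}(x)$ is an affine bundle, and it has a
section $u$ with $u(1_x)=1_e$. The map $u\circ\varphi$ is constant on
$\partial I^2$. So the morphism $\delta(u\circ\varphi):TI^2\to D$ is a lift
$z=(\epsilon,\theta)$ of $\sigma$ with $\epsilon=e$ on $\partial I^2$ and
$\theta=0$ on $T\partial I^2$.

Solve $\nabla_tc=\theta(\partial_t)$ with $c=0$ at $t=0$. Then $c$ also vanishes
for $s=0,1$, and $z-\D c$ is a horizontal lift with initial value $(e,0)$. By
Lemma \ref{lem:key} it equals $z_\sigma(e)$ at $t=1$, where its second component
is $-dc$. Therefore $F_\sigma(e)=c(1,1)-c(1,0)=0$.
\end{proof}

\subsection{The groupoid}
From now on $A=\Lie(G)$, with $G$ as in (L1). A \textbf{path} is a smooth map
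$\gamma:I\to\so^{-1}(x)$ that starts at $1_x$ and is constant near $0$ and near
$1$. We write $|\gamma|=\gamma(1)$ and $y=\ta|\gamma|$. Parallel transport along
$\delta\gamma$ gives maps $\hol^E_\gamma:E_x\to E_y$ and
$\hol^C_\gamma:C_x\to C_y$, which commute with $\partial$. If $\gamma'$ starts at
$1_y$, then $\gamma'\gamma$ denotes $\gamma$ followed by $\gamma'(t)|\gamma|$. The
reverse of $\gamma$ is $\bar\gamma(t)=\gamma(1-t)|\gamma|^{-1}$.

A \textbf{family} of paths over $N$ is a smooth map $I\times N\to G$, made of
paths, that is independent of $t$ near $\{0,1\}\times N$. A \textbf{homotopy} is
a family $(\gamma_s)_{s\in I}$ with $|\gamma_s|$ constant that is independent of
$s$ near $s=0,1$. Any two paths with the same endpoint are homotopic.

A \textbf{triple} is $\xi=(\gamma,e,c)$, with $\gamma$ a path, $e\in E_x$ and
$c\in C_y$. Define
\begin{equation}\label{eq:structure}
\begin{gathered}
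\tso(\xi)=e,\qquad\tta(\xi)=\hol^E_\gamma e+\partial c,\qquad
m_\lambda\xi=(\gamma,\lambda e,\lambda c),\\
(\gamma',e',c')(\gamma,e,c)=(\gamma'\gamma,\,e,\,c'+\hol^C_{\gamma'}c)
\quad\text{if }e'=\tta(\xi),\\
1_e=(1_x,e,0),\qquad\xi^{-1}=(\bar\gamma,\,\tta(\xi),\,-\hol^C_{\bar\gamma}c).
\end{gathered}
\end{equation}
A family of triples over $N$ is a family of paths together with smooth $e$ and
$c$. We call it \textbf{pointed} if $e$ is constant. In that case $\gamma$ maps
$I\times N$ into one source fibre, so \eqref{eq:z} applies to $f=\delta\gamma$.
Writing $z_\gamma$ for $z_{\delta\gamma}$, we obtain a lift
\begin{equation}\label{eq:zxi}
z_\xi:=z_\gamma(e)+\D c=\bigl(\tta(\xi),\theta_\xi\bigr)
\end{equation}
of $\delta|\gamma|:TN\to A$. It will become the Maurer--Cartan form of our
groupoid, and the next lemma expresses its right invariance.

\begin{lemma}\label{lem:inv}
If $\xi$ is a triple and $\xi'$ is a pointed family with $\tso(\xi')=\tta(\xi)$,
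then $z_{\xi'\xi}=z_{\xi'}$.
\end{lemma}

\begin{proof}
The first half of $\gamma'\gamma$ does not depend on the parameter, so
\eqref{eq:z} gives $z_{\gamma'\gamma}(e)=z_{\gamma'}(\hol^E_\gamma e)$. Let
$\tilde c$ be the section over $I\times N$ obtained by parallel transport of $c$
along the paths $\gamma'$. Then $\D\tilde c$ is a horizontal lift with initial
value $(\partial c,0)$, so $\D(\hol^C_{\gamma'}c)=z_{\gamma'}(\partial c)$ by
Lemma \ref{lem:key}. Adding these identities,
\[
z_{\xi'\xi}=z_{\gamma'}(\hol^E_\gamma e+\partial c)+\D c'=z_{\xi'}.\qedhere
\]
\end{proof}

A \textbf{homotopy of triples} is a pointed family $\xi_s=(\gamma_s,e,c_s)$ such
that $\gamma$ is a homotopy and $\theta_\xi=0$. By \eqref{eq:z}, the last
condition prescribes $dc_s/ds$. So a homotopy $\gamma$ and a pair $(e,c_0)$
determine a unique homotopy of triples, and it ends at
\begin{equation}\label{eq:change}
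c_1=c_0+F_{\delta\gamma}(e).
\end{equation}
Homotopies can be reversed and concatenated, so they define an equivalence
relation. Let $H$ be the set of classes $[\gamma,e,c]$, with the projection
$q[\gamma,e,c]=|\gamma|\in G$.

\begin{proposition}\label{prop:gpd}
The formulas \eqref{eq:structure} make $H$ a groupoid over $E$, and $q$ and the
$m_\lambda$ are groupoid morphisms.
\end{proposition}

\begin{proof}
Along a homotopy of triples $\tta$ is constant, by the first equation in
\eqref{eq:lift}. If $\xi'_s$ is a homotopy, then so is $\xi'_s\xi$, by Lemma
\ref{lem:inv}. If $\xi_s$ is a homotopy, then so is $\xi'\xi_s$: the second half
of $\gamma'\gamma_s$ does not depend on $s$, so
$\theta_{\xi'\xi}=\hol^C_{\gamma'}\theta_\xi=0$. Thus the product descends to $H$.

The groupoid axioms hold exactly in the entries $e$ and $c$. In the entry
$\gamma$ they hold up to the usual homotopies that reparametrize or retrace a
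curve. These factor through an interval, so $\omega(a,b)=0$ along them, and by
\eqref{eq:change} they leave $c$ unchanged. The last assertion holds because
\eqref{eq:structure} and \eqref{eq:change} are linear in the $E$- and
$C$-entries.
\end{proof}

\subsection{The smooth structure}
In this subsection and the next we \emph{assume that all periods vanish}. The
assumption enters only through the following lemma.

\begin{lemma}\label{lem:fibre}
For every path $\gamma$, the map $(e,c)\mapsto[\gamma,e,c]$ is a bijection from
$E_x\oplus C_y$ onto $q^{-1}(|\gamma|)$.
\end{lemma}

\begin{proof}
It is onto because paths with the same endpoint are homotopic. A class
determines its source $e$. Suppose $[\gamma,e,c]=[\gamma,e,c']$. Multiplying on
the left by $[\gamma,e,c]^{-1}$ gives
\[
[1_x,e,0]=[1_x,e,\hol^C_{\bar\gamma}(c'-c)].
\]
A homotopy from the constant path to itself defines an $A$-sphere. So
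$\hol^C_{\bar\gamma}(c'-c)$ is a period applied to $e$, by \eqref{eq:change}, and
$c'=c$.
\end{proof}

We also need that paths and homotopies can be chosen smoothly, at least locally.
This is a general property of submersions. We include the proof because $G$ may
fail to be Hausdorff.

\begin{lemma}\label{lem:local}
\textup{(a)} Each point of $G$ has a neighbourhood $U$ carrying a family of paths
$\gamma^U$ with $|\gamma^U_g|=g$ for all $g\in U$.

\textup{(b)} Two families of paths over $N$ with the same endpoint map are
joined, near each point of $N$, by a smooth family of homotopies.
\end{lemma}

\begin{proof}
Both are extension problems on a cube $Q$, equal to $I$ in (a) and to $I^2$ in
(b). For $n$ near a point $n_0$ and $w$ near $\partial Q$ we are given
$\Phi(w,n)\in\so^{-1}(x(n))$, smooth in $(w,n)$, and we must extend it to all
$w\in Q$. The source fibres are connected and simply connected, so after
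shrinking the collar, $\Phi(\cdot,n_0)$ has a smooth extension
$\varphi:Q\to\so^{-1}(x(n_0))$. Cover $Q$ by finitely many closed balls $B$, each
mapped by $\varphi$ into a chart $V\times\R^k$ in which $\so$ is the first
projection.

We extend $\Phi$ one ball at a time, keeping $\Phi(\cdot,n_0)=\varphi$. Suppose
$\Phi$ is defined for $w$ near a compact set $K\supset\partial Q$. Take a cutoff
function $\chi$ on $Q$ that equals $1$ near $K$ and is supported where $\Phi$ is
defined. For $w$ near $B$ and $n$ close enough to $n_0$, the formula
\[
\bigl(x(n),\ \chi(w)\pr_2\Phi(w,n)+(1-\chi(w))\pr_2\varphi(w)\bigr)
\]
makes sense in the chart and agrees with $\Phi$ for $w$ near $K$. This defines
$\Phi$ near $K\cup B$.
\end{proof}

\begin{proposition}\label{prop:smooth}
$(H,G,E,M)$ is a \VB-groupoid. A map $N\to H$ is smooth if and only if it is
locally of the form $[\xi]$ for a family of triples $\xi$.
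\end{proposition}

\begin{proof}
By Lemma \ref{lem:fibre}, each family $\gamma^U$ gives a bijection
\begin{equation}\label{eq:chart}
(\so^*E\oplus\ta^*C)|_U\longrightarrow q^{-1}(U),\qquad
(g,e,c)\longmapsto[\gamma^U_g,e,c].
\end{equation}
By Lemma \ref{lem:local}(b) and \eqref{eq:change}, two of these differ locally by
$(g,e,c)\mapsto(g,e,c+F_ge)$. Here $F_g$ is the integral \eqref{eq:F} over a
smooth family of homotopies, so it is smooth in $g$. Hence $H\to G$ is a smooth
vector bundle, with scalar multiplications $m_\lambda$.

For a family of triples $\xi$, the same comparison between $\gamma$ and
$\gamma^U_{|\gamma|}$ shows that $[\xi]$ is smooth. Conversely, \eqref{eq:chart}
writes every smooth map locally in this form. The operations
\eqref{eq:structure} take families to smooth maps or to families, so all
structure maps are smooth. Finally, \eqref{eq:chart} shows that $\tso$ is a
submersion whose fibres are affine bundles over those of $\so$.
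\end{proof}

\subsection{The Lie algebroid}

\begin{proposition}\label{prop:lie}
The \VB-algebroid of $(H,G,E,M)$ is isomorphic to $(D,A,E,M)$.
\end{proposition}

\begin{proof}
We first check that, for a pointed family $\xi$ over $N$, the lift $z_\xi$ depends
only on the map $[\xi]:N\to H$. Let $[\xi^0]=[\xi^1]$. Locally on $N$, Lemma
\ref{lem:local}(b) gives a pointed family $\xi$ over $I\times N$, made of
homotopies of triples, that starts at $\xi^0$ and ends over the paths of $\xi^1$.
By Lemma \ref{lem:fibre} it ends at $\xi^1$. Now $z_\xi$ is a horizontal lift of a
morphism pulled back from $N$. So is the pull-back of $z_{\xi^0}$, and the two have
the same initial value. By Lemma \ref{lem:key} they coincide, whence
$z_{\xi^1}=z_{\xi^0}$.

Represent the inclusion of a source fibre $\tso^{-1}(e)$ in $H$ locally by pointed
families. The corresponding lifts glue, and we obtain a map
$\Lambda:\ker T\tso\to D$ over $\tta$ such that
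\[
\Lambda\circ T[\xi]=(\delta|\gamma|,z_\xi)\qquad\text{for every pointed family }\xi.
\]
It has three properties.
\begin{enumerate}
\item[(i)] It is a Lie algebroid morphism on each source fibre, since $z_\xi$ is
a lift.
\item[(ii)] It is invariant under right translations, by Lemma \ref{lem:inv}.
\item[(iii)] It is smooth and fibrewise bijective. Indeed, in \eqref{eq:chart} it
is given by \eqref{eq:z} and \eqref{eq:zxi}, which are smooth in all variables.
It covers the fibrewise bijection $\mu:\ker T\so\to A$, and it is the identity on
vectors tangent to the fibres of $\ta^*C$.
\end{enumerate}
By (iii), restriction to the units gives an isomorphism $\Psi:\Lie(H)\to D$ of
vector bundles over $E$. By (ii), the right-invariant vector field generated by a
section $X$ of $\Lie(H)$ is $\Lambda$-related to $\Psi X$. A Lie algebroid
morphism preserves anchors and relates the brackets of related sections, so
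$\Psi$ is a Lie algebroid isomorphism by (i). Lastly,
$z_{m_\lambda\xi}=\lambda z_\xi$, so $\Psi$ commutes with the $m_\lambda$.
\end{proof}

We have arrived at the criterion of \cite{CBO}.

\begin{theorem}\label{thm:main}
For a \VB-algebroid $(D,A,E,M)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $(D,A,E,M)$ is integrable;
\item[(ii)] $A$ is integrable and, for the connection data
$(\nabla^E,\nabla^C,\omega)$ of every splitting,
\[
\int^\nabla_\sigma\omega=0\qquad\text{for all }[\sigma]\in\pi_2(A);
\]
\item[(iii)] $A$ is integrable and the same holds for some splitting.
\end{enumerate}
\end{theorem}

\begin{proof}
The splitting fixed in this section was arbitrary, so Proposition \ref{prop:nec}
shows that (i) implies (ii). Since splittings exist, (ii) implies (iii). Under
(iii) every $A$-sphere has zero period (Remark \ref{rmk:pi2}), and Propositions
\ref{prop:smooth} and \ref{prop:lie} give (i).
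\end{proof}

\begin{example}
Let $A=TM$ with $M$ simply connected, so that $G=M\times M$. Take
$E=C=M\times\R$ with trivial connections, $\partial=0$, and $\omega$ a closed
$2$-form. If $\omega=d\eta$, then Stokes' theorem shows that
$c+e\int_{\ta\circ\gamma}\eta$ is invariant under homotopies of triples, and this
identifies $H$ with $M\times M\times\R^2$. If instead $\omega$ is the area form
of the unit sphere $M=S^2$, we get the non-integrable example of \cite{CBO}. The
groupoid $H$ of Proposition \ref{prop:gpd} still exists, but its arrows over a
given $g$ with source $e$ form a copy of $\R/4\pi e\mathbb{Z}$, and Lemma
\ref{lem:fibre} fails.
\end{example}

\section{Integrating $2$-term representations up to homotopy}\label{sec:ruth}

A $2$-term representation up to homotopy of $A$ is a quadruple
$(\partial,\nabla^E,\nabla^C,\omega)$ satisfying \eqref{eq:relations}, or
equivalently a split \VB-algebroid. Likewise, by \cite{GM10}, a $2$-term
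representation up to homotopy of $G$ amounts to a \VB-groupoid $H$ over $G$
together with a right inverse of $H\to\so^*E$ that extends the unit map. A
representation of $A$ \emph{integrates to $G$} if its \VB-algebroid is isomorphic
to that of such an $H$. As in \cite[\S4]{CBO}, the theorem has the following
consequence.

\begin{corollary}
Let $G$ be a Hausdorff, source simply connected integration of $A$. A $2$-term
representation up to homotopy of $A$ integrates to $G$ if and only if the periods
of $\omega$ vanish.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{thm:main}. If it holds, the
\VB-groupoid $H$ constructed above has base $G$, and a partition of unity on $G$
provides the right inverse.
\end{proof}

\end{document}
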